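\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[A short proof of Rost injectivity]
{A short proof of Rost injectivity for classical groups over function fields of curves over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the function field of a curve over a local field and $G$ an absolutely simple simply connected $F$-group of classical type. Parimala and Suresh showed that the Rost invariant of $G$ is injective in good residue characteristic, by settling the last open case, that of special unitary groups. We give a shorter proof of that case from the same earlier results. A parity argument and a dimension count in a lattice reduce the problem on hermitian forms to split algebras. An elementary lemma on cyclic algebras does the rest.
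\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an absolutely simple simply connected linear algebraic group over a field $F$. Its {\it Rost invariant} is a map
$$R_G : H^1(F,G)\to H^3(F,\Q/\Z(2))$$
which commutes with extension of scalars. One would like to know over which fields it classifies $G$-torsors.

For $G=SL_1(A)$ it sends the class of $a\in F^\times$ to $\pm(a)\cdot[A]$. Merkurjev and Suslin showed that its kernel is trivial when $A$ has square free index (\cite{Suslin}). The same holds for quasi-split groups of low rank (\cite{Garibaldi}, \cite{Chernousov}). On the other hand, an example of Merkurjev has nontrivial kernel over a field of cohomological dimension 3 (cf. \cite[Remark 5.1]{CTPS}).

Local fields in this paper are non-archimedean, of any characteristic, and classical type excludes trialitarian $D_4$. A prime is {\it good} for $G$ if it is prime to $n+1$ in type ${}^1\!A_n$, prime to $2(n+1)$ in type ${}^2\!A_n$, and odd in types $B_n$, $C_n$, $D_n$. Our aim is a simpler proof of the following theorem of Parimala and Suresh (\cite[Theorem 1.1]{PS24}).

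\begin{theorem}\label{intro-main} {\rm (\ref{main-rost})}
Let $F$ be the function field of a curve over a local field with residue field $\kappa$. Then $R_G$ is injective for every absolutely simple simply connected $F$-group $G$ of classical type for which $\chr(\kappa)$ is good.
\end{theorem}

Type ${}^1\!A_n$ is a theorem of Parimala, Preeti and Suresh (\cite{PPS}), and types $B_n$, $C_n$, $D_n$ are a theorem of Preeti (\cite{Preeti}). These cases are quoted in \cite{PS24}, and we quote them in the same form. In type ${}^2\!A_n$, the Hasse principle of \cite{PS22} and the local results of \cite{PPS} leave the following statement. Its proof takes up nearly all of \cite{PS24}, and it is this proof that we replace.

\begin{theorem}\label{intro-complete} {\rm (\ref{complete})}
Let $F_0$ be a complete discretely valued field whose residue field $k_0$ is a local field or a global field without real places. Let $D$ be a central division algebra over a quadratic extension $F$ of $F_0$, with an $F/F_0$-involution $\tau$ and with $2\deg(D)$ invertible in $k_0$. Then the Rost invariant of $SU(h)$ has trivial kernel for every hermitian form $h$ over $(D,\tau)$.
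\end{theorem}

A torsor under $SU(h)$ is given by a hermitian form $h'$ and a scalar $z$. Suppose that its Rost invariant vanishes. Following \cite{PS24}, we first show that $h'\simeq h$ and then deal with $z$.

In \cite{PS24} the first step rests on a classification of hermitian forms. That classification needs a Rost invariant for forms, a formula for this invariant in terms of discriminant algebras, descent along odd degree extensions, and an induction on the ramification index of $D$ through an explicit Morita equivalence. We use two observations in place of all these.
\begin{enumerate}
\item The torsor is trivial over $F$, so $z$ is a reduced norm. This forces {\it each} of the two residue forms of $h'\perp -h$ to have even rank.
\item If a form becomes hyperbolic over an extension of $F_0$ of ramification index one, then its residue forms become hyperbolic over the new residue field, however $D$ ramifies (\ref{lattice}).
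\end{enumerate}
When $F/F_0$ is unramified, a nonzero anisotropic residue form of even rank is detected over a local field. This local field lifts to an extension of $F_0$ which splits $D$, and there the Rost invariant is the Arason invariant of a quadratic form. When $F/F_0$ is ramified, we use the function field of a conic instead, an idea taken from \cite[Propositions 5.1 and 8.2]{PS24}.

The second step rests on a statement about cyclic algebras. It is obtained in \cite[Propositions 2.4, 6.2 and 6.3]{PS24} for local and global fields, by class field theory and a further induction. We prove it in a few lines over any field of characteristic not 2 (\ref{cyclic}).

Some of our tools have close antecedents. Lemma \ref{lattice} is a variant of Springer's theorem; see \cite{Larmour} and \cite{RTW} for hermitian versions of the latter. The choice of a symmetric generator in (\ref{cyclic}) is a familiar device (cf. \cite[Lemma 3.1.1]{BP}, \cite[Lemma 8.3]{PS24}). Hyperbolicity is tested over generic splitting fields in \cite{Dejaiffe}, \cite{PSS}, \cite{Karpenko} and \cite{HL}. Of these results we need only the quaternion case. No result proved in \cite{PS24} is used.

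The paper is arranged as follows. The lemma on cyclic algebras is in \S\ref{prelims}. In \S\ref{rost} and \S\ref{global-local} we collect what we need about the Rost invariant and about forms over global and local fields. The first step is carried out in \S\ref{forms}. The second step and the proofs of the theorems are in \S\ref{main}.

\section{Preliminaries}\label{prelims}

Our references for involutions and hermitian forms are \cite{KMRT} and \cite{Sch}. Whenever these occur, the characteristic is not 2. Forms are nonsingular and are defined on right modules. For a hermitian form over a finite dimensional semisimple algebra, a totally isotropic submodule has at most half the dimension of the whole module. The form is hyperbolic exactly when this bound is attained.

We write $u(M)$ for the largest dimension of an anisotropic quadratic form over a field $M$. It equals 4 for local fields and for global fields without real places. By Springer's theorem, it equals 8 for a complete discretely valued field with such a residue field (\cite[Ch. 6]{Sch}).

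\begin{lemma}\label{cyclic}
Let $k/k_0$ be a quadratic extension, $Z/k$ a cyclic extension and $\sigma$ a generator of $\Gal(Z/k)$. Suppose that the nontrivial automorphism of $k/k_0$ extends to an automorphism $\rho$ of $Z$ with $\rho^2=1$ and $\rho\sigma\rho=\sigma^{-1}$. If $\mu\in k^\times$ and $\cores_{k/k_0}(Z,\sigma,\mu)=0$, then $\mu\in k_0^\times N_{Z/k}(Z^\times)$.
\end{lemma}

\begin{proof}
Let $m=[Z:k]$ and $B=(Z,\sigma,\mu)=\bigoplus_{i=0}^{m-1}Zy^i$, where $y^m=\mu$ and $yx=\sigma(x)y$ for $x\in Z$. Then
$$Zy=\{b\in B\mid bx=\sigma(x)b \text{ for all } x\in Z\}.$$
Since its corestriction is trivial, $B$ has a $k/k_0$-involution $\gamma$ (\cite[Theorem 3.1]{KMRT}), and we may choose $\gamma$ to restrict to $\rho$ on $Z$ (\cite[Theorem 4.14]{KMRT}). For $b\in Zy$ and $x\in Z$ we have
$$\gamma(b)\,x=\gamma(\rho(x)\,b)=\gamma\big(b\,\sigma^{-1}\rho(x)\big)=\sigma(x)\,\gamma(b).$$
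Thus $\gamma$ acts on the $k$-vector space $Zy$ as a semilinear involution, and so it fixes an element $cy$ with $c\in Z^\times$. It then fixes $(cy)^m=N_{Z/k}(c)\mu\in k^\times$, which therefore lies in $k_0^\times$.
\end{proof}

\section{The Rost invariant}\label{rost}

Let $F/F_0$ be a quadratic field extension and $D$ a central division $F$-algebra with an $F/F_0$-involution $\tau$. For $a\in M_r(D)$ put $a^*=\tau(a)^t$. We view a hermitian form of rank $r$ as a matrix $h=h^*$ in $GL_r(D)$. Let $G=SU(h)$. We leave aside the case $r\deg(D)=1$, in which $G$ is trivial.

Let $h'$ be a hermitian form of rank $r$ and $z\in F^\times$, with $\Nrd(h')=z\tau(z)\Nrd(h)$. Then
$$X(h',z)=\{a\in R_{F/F_0}GL_r(D)\mid a^*ha=h',\ \Nrd(a)=z\}$$
is a $G$-torsor over $F_0$, and every $G$-torsor is of this form (\cite[(29.18)]{KMRT}). Right multiplication by $b\in GL_r(D)$ identifies $X(h',z)$ with $X(b^*h'b,z\Nrd(b))$.

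We use four known results.

\begin{enumerate}
\item[(R1)] Suppose $D=F$, and let $q_h$ be the quadratic form $x\mapsto h(x,x)$ over $F_0$. Then $q_{h'}\perp-q_h$ lies in $I^3(F_0)$, and its Arason invariant is $R_G(X(h',z))$ (\cite[Example 31.44]{KMRT}).
\item[(R2)] For $\mu\in F^\times$ we have $R_G(X(h,\mu/\tau(\mu)))=\pm\cores_{F/F_0}((\mu)\cdot[D])$ (\cite[Appendix]{PP}; see also \cite{MPT}).
\item[(R3)] If $\mu\in\Nrd(D^\times)$, then $\mu/\tau(\mu)$ is the reduced norm of an isometry of $h$. In other words, $X(h,\mu/\tau(\mu))$ is trivial (\cite[Proposition 6.1]{Merkurjev}, cf. \cite[p. 202]{KMRT}).
\item[(R4)] Let $L$ be a complete discretely valued field whose residue field is a local field or a global field without real places. Let $A$ be a central simple $L$-algebra whose index is invertible in the residue field. If $\mu\in L^\times$ and $(\mu)\cdot[A]=0$, then $\mu\in\Nrd(A^\times)$. In other words, $R_{SL_1(A)}$ has trivial kernel (\cite[Theorem 4.12]{PPS}).
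\end{enumerate}

We call an extension $M/F_0$ a {\it splitting extension} if $F\otimes_{F_0}M$ is a field which splits $D$.

\begin{lemma}\label{split}
Suppose that $R_G(X(h',z))=0$, and let $g$ be the anisotropic part of $h'\perp-h$. Let $M/F_0$ be a splitting extension. If $u(M)<16$ or $2\deg(D)\rank(g)<16$, then $g_M$ is hyperbolic.
\end{lemma}

\begin{proof}
By Morita equivalence, $g_M$ corresponds to a hermitian form over $F\otimes_{F_0}M$. Let $q$ be the associated quadratic form over $M$. It has dimension $2\deg(D)\rank(g)$. By (R1) applied over $M$, the form $q$ lies in $I^3(M)$ and has trivial Arason invariant. Hence $q\in I^4(M)$ (\cite{OVV}). Under either hypothesis its anisotropic part has dimension less than 16, so $q$ is hyperbolic by the Arason--Pfister theorem (\cite{AP}). Therefore $g_M$ is hyperbolic (\cite[Ch. 10, Theorem 1.1]{Sch}).
\end{proof}

\section{Global fields and local fields}\label{global-local}

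\begin{lemma}\label{detect}
Let $B$ be a central division algebra over a field $Z$, with an involution $\rho$. Suppose that $Z_0=Z^\rho$ is a local field or a global field without real places. Let $f\neq0$ be an anisotropic hermitian form of even rank over $(B,\rho)$.
\begin{enumerate}
\item[i)] If $\rho$ is of the second kind, there is a local field $\ell\supseteq Z_0$ such that $Z\otimes_{Z_0}\ell$ is a field which splits $B$ and $f\otimes_{Z_0}\ell$ is not hyperbolic.
\item[ii)] If $\rho$ is of the first kind and $B\neq Z$, then $B$ is a quaternion algebra, $\rho$ is orthogonal and $f$ has rank $2$. Moreover $f$ is not hyperbolic over the function field $\ell$ of the conic of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) If $Z_0$ is local, take $\ell=Z_0$. Suppose $Z_0$ is global. As $\rank(f)$ is even, there is a hyperbolic form of the same rank. By Landherr's Hasse principle for isometry (\cite[Ch. 10, Theorem 6.1]{Sch}), there is a completion $\ell$ of $Z_0$ over which $f$ is not isometric to this form. At a place which splits in $Z$, and in particular at a complex place, forms of equal rank are isometric (\cite[Ch. 10, Remark 6.3]{Sch}). So $\ell$ is a local field and $Z\otimes_{Z_0}\ell$ is a field. In both cases $B\otimes_{Z_0}\ell$ is an algebra over a local field with an involution of the second kind, and is therefore split (\cite[Ch. 10, Theorem 2.2]{Sch}).

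ii) The algebra $B$ has period 2, hence index 2. If $\rho$ were symplectic, then $x\mapsto f(x,x)$ would be an anisotropic quadratic form over $Z$ of dimension at least 8, whereas $u(Z)=4$. So $\rho$ is orthogonal, and scaling turns $f$ into a skew-hermitian form for the canonical involution of $B$. Such forms are isotropic in rank at least 4 (\cite[Ch. 10, Theorems 3.6 and 4.1]{Sch}), so $\rank(f)=2$. Their Witt group injects into the Witt group over the function field of the conic (\cite{Dejaiffe}, \cite[Proposition 3.3]{PSS}), which gives the last assertion.
\end{proof}

\section{Hermitian forms over complete fields}\label{forms}

Let $F_0$, $k_0$, $F$, $D$ and $\tau$ be as in (\ref{intro-complete}). Let $R_0$ be the valuation ring of $F_0$, $\pi_0$ a parameter of $F_0$, and $k$ the residue field of $F$.

The valuation of $F_0$ extends uniquely to $D$. Let $v$ be the extension, scaled so that $v(D^\times)=\Z$. It is invariant under $\tau$, and $v(a)=v(\Nrd(a))/\deg(D)$. Its valuation ring $\Lambda$ is an $R_0$-order in $D$. For any parameter $\Pi$ of $D$, the maximal ideal of $\Lambda$ is $\Lambda\Pi=\Pi\Lambda$, and $\bar D=\Lambda/\Lambda\Pi$ is a division algebra (\cite[\S\S12--13]{Reiner}). Let $Z$ be the center of $\bar D$.

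Since $\deg(D)$ is invertible in $k$, the structure of $D$ is as follows (\cite[Proposition 1.7, Lemma 5.14 and Theorem 5.15]{JW}). The extension $Z/k$ is cyclic, and $\Int(\Pi)$ induces a generator of its Galois group which does not depend on $\Pi$. Further,
$$[D]=[D_0]+[(E,\sigma,\pi)]\qquad\text{and}\qquad[\bar D]=[\bar D_0\otimes_kZ],$$
where $D_0$ is unramified, $E/F$ is the unramified extension with residue field $Z$, $\sigma$ generates $\Gal(E/F)=\Gal(Z/k)$, and $\pi$ is a parameter of $F$. In particular the residue of $[D]$ is the character $(Z,\sigma)$. The residue maps in Galois cohomology satisfy
\begin{equation}\label{res-cores}
\partial\circ\cores_{F/F_0}=\cores_{k/k_0}\circ\,\partial
\end{equation}
(\cite[Part I, \S8]{GMS}). We note two consequences.

\begin{enumerate}
\item[(a)] A complete discretely valued extension of $F$ splits $D$ if its residue field contains $Z$ and splits $\bar D$. Indeed, by Hensel's lemma it contains $E$ and splits $D_0$.
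\item[(b)] If $F/F_0$ is ramified, then $D$ is unramified and $Z=k=k_0$. Indeed, $\cores_{F/F_0}[D]=0$ because of $\tau$, and so $\partial[D]=0$ by (\ref{res-cores}).
\end{enumerate}

By a {\it lift} of a field extension $\ell/k_0$ we mean a complete discretely valued extension $M$ of $F_0$ with parameter $\pi_0$ and residue field $\ell$. Every field extension of $k_0$ has a lift (\cite[Theorem 29.1]{Matsumura}).

Let $g$ be a hermitian form over $(D,\tau)$. We can write $g=g_0\perp g_1$, where $g_i$ is diagonal with entries of valuation $i$. If $g_1\neq0$, we take one of its entries as $\Pi$. Then $\Pi^{-1}g_1$ is hermitian for the involution $\Int(\Pi^{-1})\tau$, and its entries are units. Reducing $g_0$ and $\Pi^{-1}g_1$ modulo $\Pi$ gives the {\it residue forms} $\bar g_0$ and $\bar g_1$ over $\bar D$. They are hermitian for the involutions $\rho_0$ and $\rho_1$ induced by $\tau$ and $\Int(\Pi^{-1})\tau$. If $g_1=0$, we take any $\Pi$ and put $\bar g_1=0$. The residue forms of an anisotropic form are anisotropic (\cite{Larmour}).

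\begin{lemma}\label{lattice}
Let $M$ be a lift of $\ell/k_0$. If $g_M$ is hyperbolic, then $\bar g_0\otimes_{k_0}\ell$ and $\bar g_1\otimes_{k_0}\ell$ are hyperbolic.
\end{lemma}

\begin{proof}
Let $S$ be the valuation ring of $M$ and $\Lambda_S=\Lambda\otimes_{R_0}S$. Then $\Lambda_S/\Lambda_S\Pi=\bar D\otimes_{k_0}\ell$, which is semisimple because $Z/k_0$ is separable. Let $P=P_0\oplus P_1$ be the free $\Lambda_S$-module on the diagonalizing basis of $g_0\perp g_1$. Choose a totally isotropic submodule $N$ of half the dimension for $g_M$, and put $Q=N\cap P$. Then $\rank_SQ=\frac12\rank_SP$.

Let $e=v(\pi_0)$. In the chain $Q\supseteq Q\Pi\supseteq\cdots\supseteq Q\Pi^e=Q\pi_0$, multiplication by $\Pi$ identifies each successive quotient with the next. Hence $\bar Q=Q/Q\Pi$ has dimension $(\rank_SQ)/e$ over $\ell$, and likewise for $\bar P=P/P\Pi$. Since $N\Pi=N$, we have $Q\cap P\Pi=Q\Pi$. Thus $\bar Q$ is a submodule of $\bar P=\bar P_0\oplus\bar P_1$ of half the dimension.

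Let $W_0$ be the projection of $\bar Q$ to $\bar P_0$, and let $W_1=\bar Q\cap\bar P_1$. For $x=x_0+x_1$ and $y=y_0+y_1$ in $Q$, with $x_i,y_i\in P_i$, we have
$$g_0(x_0,y_0)+g_1(x_1,y_1)=0.$$
The second term lies in $\Lambda_S\Pi$, so $W_0$ is totally isotropic for $\bar g_0\otimes\ell$. If $x_0,y_0\in P_0\Pi$, then the first term lies in $\Lambda_S\Pi^2$, so $W_1$ is totally isotropic for $\bar g_1\otimes\ell$. Therefore $\dim W_i\leq\frac12\dim\bar P_i$ for $i=0,1$. As $\dim W_0+\dim W_1=\dim\bar Q=\frac12\dim\bar P$, both inequalities are equalities.
\end{proof}

\begin{prop}\label{isometry}
Let $G=SU(h)$. If $R_G(X(h',z))=0$, then $h'\simeq h$.
\end{prop}

\begin{proof}
Let $g=g_0\perp g_1$ be the anisotropic part of $h'\perp-h$. By Witt cancellation it suffices to prove that $g=0$. If $D=F$, this is (\ref{split}) with $M=F_0$, since $u(F_0)=8$. So assume that $D\neq F$.

We first show that $g_0$ and $g_1$ have even rank. Since $G_F\simeq SL_r(D)$, the torsor $X(h',z)$ has an $F$-point by (R4). Applying the multiplication map $D\otimes_{F_0}F\to D$ to this point, we get $z\in\Nrd(GL_r(D))=\Nrd(D^\times)$.

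For an invertible matrix $a$ over $D$, put $w(a)=v(\Nrd(a))/\deg(D)\in\Z$. For a hermitian matrix $f$ we have $w(b^*fb)=w(f)+2w(b)$. Moreover $w$ is additive on orthogonal sums and vanishes on $\langle1,-1\rangle$. So the parity of $w(f)$ depends only on the Witt class of $f$. As $z$ is a reduced norm and $\Nrd(h')=z\tau(z)\Nrd(h)$, the integers $w(h')$ and $w(h)$ have the same parity. Hence $\rank(g_1)=w(g)$ is even. Since $\rank(g)$ is even, so is $\rank(g_0)$.

Now suppose that $g\neq0$, and choose $i$ with $\bar g_i\neq0$. This form is anisotropic of even rank, so (\ref{detect}) applies to it.

Suppose $F/F_0$ is unramified. Then $\rho_i$ is nontrivial on $k$. So it is of the second kind, and $Z=k\otimes_{k_0}Z_0$ with $Z_0=Z^{\rho_i}$. Let $\ell\supseteq Z_0$ be the local field given by (\ref{detect}) i), and let $M$ be a lift of $\ell/k_0$. Then $F\otimes_{F_0}M$ is a field with residue field $k\otimes_{k_0}\ell=Z\otimes_{Z_0}\ell$. By (a), $M$ is a splitting extension. Since $u(M)=8$, the form $g_M$ is hyperbolic by (\ref{split}), and so $\bar g_i\otimes_{k_0}\ell$ is hyperbolic by (\ref{lattice}). As $Z_0/k_0$ is separable, $\bar D\otimes_{Z_0}\ell$ is a direct factor of $\bar D\otimes_{k_0}\ell$, stable under the involution. Hence $\bar g_i\otimes_{Z_0}\ell$ is hyperbolic, contrary to the choice of $\ell$.

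Suppose $F/F_0$ is ramified. By (b), $\bar D\neq Z=k_0$ and $\rho_i$ is of the first kind. Choose the parameter $\pi$ of $F$ with $\tau(\pi)=-\pi$. It is also a parameter of $D$. If $g_1\neq0$, then $\Pi=\pi c$ for a unit $c$ with $\tau(c)=-c$, so one of $\rho_0$, $\rho_1$ is symplectic (\cite[Proposition 2.7]{KMRT}). It follows from (\ref{detect}) ii) that only one residue form is nonzero, and that $\deg(D)=\rank(g)=2$. Let $\ell$ be the function field of the conic of $\bar D$, and let $M$ be a lift of $\ell/k_0$. Then $F\otimes_{F_0}M$ is a field with residue field $\ell$, so $M$ is a splitting extension by (a). Since $2\deg(D)\rank(g)=8$, the form $g_M$ is hyperbolic by (\ref{split}). So $\bar g_i\otimes_{k_0}\ell$ is hyperbolic by (\ref{lattice}), contrary to (\ref{detect}) ii).
\end{proof}

\section{Rost injectivity}\label{main}

We keep the notation of \S\ref{forms} in the next two statements.

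\begin{prop}\label{norms}
If $\mu\in F^\times$ and $\cores_{F/F_0}((\mu)\cdot[D])=0$, then $\mu\in F_0^\times\Nrd(D^\times)$.
\end{prop}

\begin{proof}
Let $d=\deg(D)$. We compute in $H^3(-,\mu_d^{\otimes2})$, which embeds in $H^3(-,\Q/\Z(2))$ (cf. \cite[p. 436]{KMRT}). The kernel of the residue map on $H^3(F,\mu_d^{\otimes2})$ is $H^3(k,\mu_d^{\otimes2})$ (\cite[Part I, \S7]{GMS}). This group is zero, since $k$ is a local field or a global field without real places. By (R4), it is therefore enough to find $\lambda\in F_0^\times$ with $\partial((\mu/\lambda)\cdot[D])=0$.

If $F/F_0$ is ramified, then $k=k_0$, and $\lambda=1$ works by (\ref{res-cores}).

Suppose $F/F_0$ is unramified. Since $\cores_{F/F_0}((\pi_0)\cdot[D])=(\pi_0)\cdot\cores_{F/F_0}[D]=0$, we may multiply $\mu$ by a power of $\pi_0$ and assume that it is a unit. For every unit $c$ of $F$ we have $\partial((c)\cdot[D])=\pm(Z,\sigma,\bar c)$. Hence $\cores_{k/k_0}(Z,\sigma,\bar\mu)=0$ by (\ref{res-cores}). Now $\tau\Int(\Pi)\tau=\Int(\tau(\Pi))^{-1}$, and the parameters $\Pi$ and $\tau(\Pi)$ induce the same generator of $\Gal(Z/k)$. Thus $\rho_0\sigma\rho_0=\sigma^{-1}$ on $Z$. By (\ref{cyclic}), there is a unit $\lambda$ of $F_0$ with $\bar\mu/\bar\lambda\in N_{Z/k}(Z^\times)$, and this $\lambda$ works.
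\end{proof}

\begin{theorem}\label{complete}
Let $F_0$, $F$, $D$ and $\tau$ be as in {\rm(\ref{intro-complete})}, and let $h$ be a hermitian form over $(D,\tau)$. Then the Rost invariant of $SU(h)$ has trivial kernel.
\end{theorem}

\begin{proof}
Let $X$ be a torsor with trivial Rost invariant. By (\ref{isometry}), $X\simeq X(h,z)$ for some $z$, and $z\tau(z)=1$. By Hilbert's Theorem 90, $z=\mu/\tau(\mu)$ with $\mu\in F^\times$. By (R2) and (\ref{norms}), $\mu\in F_0^\times\Nrd(D^\times)$. Multiplying $\mu$ by an element of $F_0^\times$ does not change $z$, so we may assume that $\mu\in\Nrd(D^\times)$. Then $X$ is trivial by (R3).
\end{proof}

\begin{theorem}\label{main-su}
Let $F_0$ be the function field of a curve over a local field $K$ with residue field $\kappa$. Let $D$ be a central division algebra over a quadratic extension $F$ of $F_0$, with an $F/F_0$-involution $\tau$ and with $2\deg(D)$ invertible in $\kappa$. Then the Rost invariant of $G=SU(h)$ has trivial kernel for every hermitian form $h$ over $(D,\tau)$.
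\end{theorem}

\begin{proof}
Under these hypotheses, a $G$-torsor is trivial as soon as it is trivial over the completion $F_{0\nu}$ at every divisorial discrete valuation $\nu$ of $F_0$ (\cite[Theorem 13.1]{PS22}). These are the valuations given by codimension one points of regular proper models of $F_0$ over the valuation ring of $K$. The residue field of such a $\nu$ is a finite extension of $K$ or a global field containing $\kappa$, so $2\deg(D)$ is invertible in it.

Let $X$ be a $G$-torsor with $R_G(X)=0$. If $F\otimes_{F_0}F_{0\nu}$ is a field, then $X$ is trivial over $F_{0\nu}$ by Morita equivalence and (\ref{complete}). Otherwise $F$ embeds in $F_{0\nu}$ and $G$ becomes $SL_r(D\otimes_FF_{0\nu})$, with $r=\rank(h)$. Then $X$ is trivial over $F_{0\nu}$ by (R4). Hence $X$ is trivial.
\end{proof}

\begin{theorem}\label{main-rost}
Let $F$ be the function field of a curve over a local field with residue field $\kappa$. Then $R_G$ is injective for every absolutely simple simply connected $F$-group $G$ of classical type for which $\chr(\kappa)$ is good.
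\end{theorem}

\begin{proof}
The kernel of $R_G$ is trivial in type ${}^1\!A_n$ by \cite{PPS}, and in types $B_n$, $C_n$, $D_n$ by \cite{Preeti}. A group of type ${}^2\!A_n$ is $SU(h)$ for a hermitian form $h$ over a division algebra $D$ with an involution of the second kind, where $\deg(D)\rank(h)=n+1$ (\cite[Theorems 26.9 and 4.2]{KMRT}). So in this type the kernel is trivial by (\ref{main-su}).

Let $\xi\in H^1(F,G)$, and let $G'$ be the twist of $G$ by a cocycle representing $\xi$. The twisting bijection $t:H^1(F,G')\to H^1(F,G)$ sends the trivial class to $\xi$ and satisfies
\begin{equation}\label{twist}
R_G(t(\eta))=R_{G'}(\eta)+R_G(\xi)
\end{equation}
(\cite[Lemme 7]{Gille}). As $G'$ has the same type as $G$, the kernel of $R_{G'}$ is trivial. Hence $\xi$ is the only class with invariant $R_G(\xi)$.
\end{proof}

\begin{remark}
The classification theorems \cite[Theorems 1.2 and 1.3]{PS24} now follow from injectivity. Let $h$ be hyperbolic. Suppose that a form $h'$ of the same rank has trivial discriminant and trivial Rost invariant in the sense of \cite[\S3]{PS24}. This means that some torsor $X(h',z)$ has invariant $\cores_{F/F_0}((\mu)\cdot[D])$ with $\mu\in F^\times$. By (\ref{twist}), and (R2) for $SU(h')$, one of the two torsors $X(h',z(\mu/\tau(\mu))^{\pm1})$ has invariant zero. Under the hypotheses of (\ref{complete}) or (\ref{main-su}) this torsor is trivial, so $h'$ is hyperbolic.
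\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} J. K. Arason and A. Pfister, \textit{Beweis des Krullschen Durchschnittsatzes f\"ur den Wittring}, Invent. Math. {\bf 12} (1971), 173--176.

\bibitem{BP} E. Bayer-Fluckiger and R. Parimala, \textit{Galois cohomology of the classical groups over fields of cohomological dimension $\leq 2$}, Invent. Math. {\bf 122} (1995), 195--229.

\bibitem{Chernousov} V. Chernousov, \textit{The kernel of the Rost invariant, Serre's conjecture II and the Hasse principle for quasi-split groups ${}^{3,6}D_4$, $E_6$, $E_7$}, Math. Ann. {\bf 326} (2003), 297--330.

\bibitem{CTPS} J.-L. Colliot-Th\'el\`ene, R. Parimala and V. Suresh, \textit{Patching and local-global principles for homogeneous spaces over function fields of $p$-adic curves}, Comment. Math. Helv. {\bf 87} (2012), 1011--1033.

\bibitem{Dejaiffe} I. Dejaiffe, \textit{Formes antihermitiennes devenant hyperboliques sur un corps de d\'eploiement}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 332} (2001), 105--108.

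\bibitem{Garibaldi} R. S. Garibaldi, \textit{The Rost invariant has trivial kernel for quasi-split groups of low rank}, Comment. Math. Helv. {\bf 76} (2001), 684--711.

\bibitem{GMS} S. Garibaldi, A. Merkurjev and J.-P. Serre, \textit{Cohomological Invariants in Galois Cohomology}, University Lecture Series {\bf 28}, Amer. Math. Soc., 2003.

\bibitem{Gille} P. Gille, \textit{Invariants cohomologiques de Rost en caract\'eristique positive}, $K$-Theory {\bf 21} (2000), 57--100.

\bibitem{HL} Y. Hu and A. Lourdeaux, \textit{Cohomological invariants of hermitian forms that detect hyperbolicity}, arXiv:2604.00581 (2026).

\bibitem{JW} B. Jacob and A. Wadsworth, \textit{Division algebras over Henselian fields}, J. Algebra {\bf 128} (1990), 126--179.

\bibitem{Karpenko} N. A. Karpenko, \textit{Hyperbolicity of unitary involutions}, Sci. China Math. {\bf 55} (2012), 937--945.

\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \textit{The Book of Involutions}, Amer. Math. Soc., 1998.

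\bibitem{Larmour} D. W. Larmour, \textit{A Springer theorem for Hermitian forms}, Math. Z. {\bf 252} (2006), 459--472.

\bibitem{Matsumura} H. Matsumura, \textit{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{Merkurjev} A. S. Merkurjev, \textit{The norm principle for algebraic groups}, St. Petersburg Math. J. {\bf 7} (1996), 243--264.

\bibitem{MPT} A. S. Merkurjev, R. Parimala and J.-P. Tignol, \textit{Invariants of quasi-trivial tori and the Rost invariant}, St. Petersburg Math. J. {\bf 14} (2003), 791--821.

\bibitem{OVV} D. Orlov, A. Vishik and V. Voevodsky, \textit{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. {\bf 165} (2007), 1--13.

\bibitem{PP} R. Parimala and R. Preeti, \textit{Hasse principle for classical groups over function fields of curves over number fields}, J. Number Theory {\bf 101} (2003), 151--184.

\bibitem{PPS} R. Parimala, R. Preeti and V. Suresh, \textit{Local-global principle for reduced norms over function fields of $p$-adic curves}, Compos. Math. {\bf 154} (2018), 410--458.

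\bibitem{PSS} R. Parimala, R. Sridharan and V. Suresh, \textit{Hermitian analogue of a theorem of Springer}, J. Algebra {\bf 243} (2001), 780--789.

\bibitem{PS22} R. Parimala and V. Suresh, \textit{Local-global principle for classical groups over function fields of $p$-adic curves}, Comment. Math. Helv. {\bf 97} (2022), 255--304.

\bibitem{PS24} R. Parimala and V. Suresh, \textit{Rost injectivity for classical groups over function fields of curves over local fields}, arXiv:2410.15598 (2024).

\bibitem{Preeti} R. Preeti, \textit{Classification theorems for Hermitian forms, the Rost kernel and Hasse principle over fields with $cd_2(k)\leq3$}, J. Algebra {\bf 385} (2013), 294--313.

\bibitem{Reiner} I. Reiner, \textit{Maximal Orders}, Oxford University Press, 2003.

\bibitem{RTW} J.-F. Renard, J.-P. Tignol and A. R. Wadsworth, \textit{Graded Hermitian forms and Springer's theorem}, Indag. Math. {\bf 18} (2007), 97--134.

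\bibitem{Sch} W. Scharlau, \textit{Quadratic and Hermitian Forms}, Grundlehren Math. Wiss. {\bf 270}, Springer, 1985.

\bibitem{Suslin} A. A. Suslin, \textit{Algebraic $K$-theory and the norm-residue homomorphism}, J. Soviet Math. {\bf 30} (1985), 2556--2611.

\end{thebibliography}

\end{document}
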